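# SAMPLE PATH LARGE DEVIATIONS FOR MULTICLASS QUEUEING NETWORKS WITH FEEDBACK IN CRITICAL LOADING

Claude

*Autonomous unpublished manuscript*

We study critically loaded multiclass networks with first in first out and priority service in which customers may return to a node. The limiting Skorokhod problem can have several solutions, so the contraction principle is not available. Assuming collapse of the fluid model and a completely-$\mathcal S$ reflection matrix, we prove joint large deviation bounds for queue length, workload, idle time, departure and sojourn time processes. For Brownian input rate functions the bounds coincide if the Skorokhod problem is uniquely solvable for linear inputs. This extends Majewski's theorem for feedforward networks and yields a moderate deviation principle for first in first out networks of Kelly type with arbitrary routes, started empty or stationary. An example with three nodes shows that the conditions of the diffusion approximation, even together with stability, do not imply the expected rate function.

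**1. Introduction.** Near critical load, the queue lengths of many networks are close in distribution to reflected Brownian motion. Probabilities which vanish in this limit require a separate analysis. Puhalskii [15] carried it out for single class networks with feedback, and recently proved exponential tightness of their stationary queue lengths in the same regime [17]. Majewski [14] treated multiclass networks with first in first out (fifo) and priority service, both initially empty and stationary, provided that the routing is feedforward. Later multiclass work in this regime, such as [1], concerns the control of a single server. We know of no large deviation principle in critical loading which covers multiclass networks with feedback.

Feedback creates two difficulties. First, a Brownian approximation need not exist [8]. Bramson [5] and Williams [22] showed that it does exist if the critical fluid model converges uniformly to equilibrium and the reflection matrix is completely-$\mathcal S$. Their main example is the class of fifo networks of *Kelly type*, in which the mean service time at a node does not depend on the customer class. Second, even in this class the Skorokhod problem can have several solutions for one input, as an example of Dai, Wang and Wang shows (see [22]). The diffusion theory overcomes this through uniqueness in law. The large deviation principles of [14, 15], however, rest on a continuous reflection map.

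In this work we remove the feedforward assumption. Theorem 1 gives upper and lower bounds for general input processes, under a condition on the fluid model and the completely-$\mathcal S$ condition. It reduces to the theorem of [14] for feedforward networks. Theorem 4 closes the gap between the bounds for Brownian rate functions. It requires uniqueness in the Skorokhod problem only for linear inputs. Theorem 5 verifies all structural hypotheses for every network in which the nodes lying on cycles are fifo nodes of Kelly type. The results hold on the positive time axis and, under a stability condition, on the whole axis, where they cover stationary networks.

One would like to dispense with the uniqueness condition and to say that the reflected Brownian rate function is correct whenever the diffusion approximation is. Theorem 7 shows that this is false, even for a stable fluid model. We do not identify the correct rate function in that situation.

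Several tools are taken from earlier work. We obtain state space collapse by rescaling to fluid paths, as in [5], and combine it with the oscillation inequality, as in [22]. Stability of a linear Skorokhod problem plays a similar role for stationary diffusion approximations in [23]. Reducing a lower bound to piecewise linear paths is a device of [10, 16]. For Kelly type networks we use Bramson's entropy function [4], and the completely-$\mathcal S$ property goes back to Dai and Harrison [7]. The counterexample places the spiral of Bernard and El Kharroubi [3] in a cyclic version of the Rybko–Stolyar network [19].

Section 2 fixes the notation. Section 3 contains the model and the general bounds, and Section 4 treats Brownian rate functions. Section 5 applies the results to Kelly type networks with renewal input. Section 6 presents the counterexample. Appendices A and B contain the lemmas on the Skorokhod problem and on fluid paths.

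**2. Preliminaries.** The time axis $\mathbb T$ is $\mathbb R_+$ or $\mathbb R$. We write $|\cdot|$ for the $\ell^1$-norm, $\mathbf{id}$ for the identity map and $\mathrm{Id}$ for an identity matrix. The letter $c$ denotes positive constants which may change from line to line.

If $\mathbb T=\mathbb R$, convergence of functions refers, as in [14], to the norm
$$\|f\|:=\sup_{t\in\mathbb R}\frac{|f(t)|}{1+|t|},$$
and $\mathcal D_0$ consists of the vector valued càdlàg functions with $f(t)/t\to0$ as $t\to\pm\infty$. If $\mathbb T=\mathbb R_+$, convergence is uniform on compacts, and $\mathcal D_0$ consists of the càdlàg functions with $f(0)=0$. If $f$ is continuous on $\mathbb R$ and $f(t)/t$ has finite limits at $\pm\infty$, then for every $c>0$
$$\lim_{\delta\to0}\ \sup\left\{\frac{|f(u)-f(u')|}{\omega}:\ \omega\ge1,\ |u|,|u'|\le c\omega,\ |u-u'|\le\delta\omega\right\}=0.\tag{1}$$
For bounded $\omega$ this is uniform continuity, and for large $\omega$ it follows from the linear asymptotics.

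All large deviation principles have a normalizing sequence $b_k\to\infty$. A rate function is *good* if its level sets are compact. Upper bounds refer to outer and lower bounds to inner probabilities. For the input processes we use the bounds only for balls and for complements of neighborhoods of compact sets, which are measurable.

Let $H$ be an invertible $n\times n$ matrix and $R:=H^{-1}$. A càdlàg function $w\ge0$ *solves the Skorokhod problem* for the input $\chi$ on an interval if
$$y:=Hw-\chi\ \text{ is continuous and nondecreasing, and }\int w_i\,dy_i=0\ \text{ for } i\le n.$$
Thus $w=R\chi+Ry$. The matrix $R$ is *completely-$\mathcal S$* if each principal submatrix $R_{\mathcal J}$ maps some strictly positive vector to a strictly positive vector. We then have two facts. For a continuous input on $[s,\infty[$ there is a solution with any prescribed value $w(s)\ge0$ [3]. Moreover, every solution satisfies the *oscillation inequality* ([21], Theorem 5.1)
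$$\operatorname{Osc}(w,[s,t])+\operatorname{Osc}(y,[s,t])\le c\operatorname{Osc}(\chi,[s,t]),\tag{2}$$
where $c$ depends only on $R$, and $\operatorname{Osc}(f,[s,t])$ is the supremum of $|f(u)-f(u')|$ over $u,u'\in[s,t]$.

Given a vector $\tilde\rho\in\mathbb R^n$, we let $\Phi(z)$ be the *set* of all solutions $w\in\mathcal D_0$ on $\mathbb T$ for the input $z-\tilde\rho\,\mathbf{id}$. We use a stability condition and a uniqueness condition.

**(S)** We have $\tilde\rho>0$, and there is $K>0$ such that every solution for the input $-\tilde\rho\,\mathbf{id}$ on an interval $[s,t]$ with $t-s\ge K|w(s)|$ satisfies $w(t)=0$.

**(U)** For every nonempty $\mathcal J\subset\{1,\dots,n\}$, $v\in\mathbb R^{\mathcal J}$ and $\tau>0$, there is at most one continuous pair $(w,y)$ on $[0,\tau]$ such that $w=v\,\mathbf{id}+R_{\mathcal J}y\ge0$, $y(0)=0$, $y$ is nondecreasing and $\int w_i\,dy_i=0$ for $i\in\mathcal J$.

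**3. Large deviations for networks with feedback.** There are $n$ nodes and a finite set $\mathcal M$ of classes. It is partitioned into the nonempty sets $\mathcal M_i$ of classes served at node $i$. Each $\mathcal M_i$ is partitioned into *groups*, which are ordered by preemptive priority. Service within a group is fifo. The lowest group at node $i$ is $\mathcal L_i$. For a group $g$, we let $g^+$ be the set of classes at the same node whose priority is at least that of $g$. A customer changes class after each service, so a route which visits a node repeatedly has one class for each visit.

We fix exogenous arrival rates $\alpha_j\ge0$, service rates $\sigma_j=1/m_j>0$ and a substochastic routing matrix $P$ with spectral radius below one. We set
$$M:=\operatorname{diag}(m_j),\qquad N:=(\mathrm{Id}-P^{\top})^{-1},\qquad \lambda:=N\alpha,\qquad C_{ij}:=1_{\{j\in\mathcal M_i\}}.$$
We assume that $\lambda>0$ and that the load is critical, that is, $CM\lambda=(1,\dots,1)^\top$. With $\rho_i^{\mathcal L}:=\sum_{j\in\mathcal L_i}m_j\lambda_j$ we define
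$$\Delta_{ji}:=1_{\{j\in\mathcal L_i\}}\lambda_j/\rho_i^{\mathcal L},\qquad H:=CMN\Delta .$$

A *path* is a triple $(A,D,T)$ of nondecreasing càdlàg $\mathbb R^{\mathcal M}$-valued functions on an interval. They represent cumulative arrivals, departures and allocated service time, and must have the following properties.

1. The queue length $Q:=A-D$ is nonnegative, and the idle time $Y_i:=\mathbf{id}-\sum_{j\in\mathcal M_i}T_j$ of each node is nondecreasing. In particular, $T$ is Lipschitz.
2. For each group $g$, we have $\int\sum_{j\in g^+}Q_j\,dU_g=0$, where $U_g:=\mathbf{id}-\sum_{j\in g^+}T_j$.
3. For each group $g$ and all $s,t$, the vectors $(A_j(s))_{j\in g}$ and $(D_j(t))_{j\in g}$ are comparable in the componentwise order.

Property 2 expresses nonidling priority service. Property 3 is the fifo rule, with arbitrary treatment of ties. The *noise* $\xi=(\xi^1,\xi^2)$ of a path is
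$$\xi^1:=A-\alpha\,\mathbf{id}-P^\top D,\qquad \xi^2:=D-M^{-1}T .$$
These definitions give
$$D-\lambda\,\mathbf{id}=N(\xi^1-Q),\qquad T-M\lambda\,\mathbf{id}=M(D-\lambda\,\mathbf{id}-\xi^2),\tag{3}$$
$$CMNQ=CM(N\xi^1-\xi^2)+Y.\tag{4}$$
A *fluid path* is a path with constant noise. Our collapse condition is the following.

**(C)** Every fluid path on $]-\infty,0]$ with bounded $Q$ has constant $Q$.

*Primitives* are nondecreasing càdlàg functions $a_j,s_j,r_{lj}$ on $\mathbb T$ which count exogenous arrivals, potential service completions and transitions from class $l$ to class $j$. A *behavior* for these primitives is a path on $\mathbb T$ with
$$A_j=a_j+\sum_l r_{lj}\circ D_l,\qquad D_j=s_j\circ T_j,\qquad Q\in\mathcal D_0 .$$
If $\mathbb T=\mathbb R_+$, the primitives and the path start at zero. Deterministic routing is the case $r_{lj}=P_{lj}\mathbf{id}$. Behaviors need not be unique, and our results hold for any choice. The workload and the sojourn time of class $j$ are
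$$V_j(t):=\inf\{u\ge0:s_j(T_j(t)+u)\ge A_j(t)\},\qquad Z_j(t):=\inf\{u\ge0:D_j(t+u)\ge A_j(t)\}.$$

We consider a sequence of random primitives $(a_k,s_k,r_k)$ with behaviors $(A_k,D_k,T_k)$. For deterministic sequences $d_k\to\infty$ and $\theta_k\to\theta$ we define the centered inputs
$$x_k:=d_k\,(a_k-\alpha\,\mathbf{id},\ s_k-\sigma\,\mathbf{id},\ r_k-P\,\mathbf{id})-\theta_k\mathbf{id}.$$
With $w_k:=d_kCMQ_k$ and $y_k:=d_kY_k$, the scaled behavior is
$$\Xi_k:=\big(x_k,\ w_k,\ y_k,\ d_kQ_k,\ d_k(D_k-\lambda\,\mathbf{id}),\ d_k(T_k-M\lambda\,\mathbf{id}),\ d_kV_k,\ d_kZ_k\big).$$

To describe its limits, let $\hat x$ arise from $x=(\tilde a,\tilde s,\tilde r)$ by the linear time changes $\hat s_j(t):=\tilde s_j(m_j\lambda_jt)$ and $\hat r_{lj}(t):=\tilde r_{lj}(\lambda_lt)$. We put
$$(\Psi^1x)_j:=\tilde a_j+\sum_l\hat r_{lj},\qquad \Psi^2x:=\hat s,\qquad Xx:=CM(N\Psi^1x-\Psi^2x).$$
Then $Xx=B\hat x$ for a fixed matrix $B$. We define $\tilde\rho$ by $X(\theta\,\mathbf{id})=-\tilde\rho\,\mathbf{id}$. Finally, with $\tilde\xi^{\,p}:=\Psi^p(x+\theta\,\mathbf{id})$ for $p=1,2$ and $\tilde D:=N(\tilde\xi^1-\Delta w)$, we define the continuous map
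$$\Lambda(x,w):=\big(x,\ w,\ Hw-Xx+\tilde\rho\,\mathbf{id},\ \Delta w,\ \tilde D,\ M(\tilde D-\tilde\xi^2),\ M\Delta w,\ \operatorname{diag}(\lambda)^{-1}\Delta w\big).$$

THEOREM 1. *Assume that (C) holds and that $H$ has a completely-$\mathcal S$ inverse $R$. If $\mathbb T=\mathbb R$, assume also (S). Let $(x_k)$ satisfy a large deviation principle on $\mathcal D_0$ with a good rate function $I$ which is infinite at discontinuous functions. Put $J(\Xi):=I(x)$ if $\Xi=\Lambda(x,w)$ with $w\in\Phi(Xx)$, and $J(\Xi):=\infty$ otherwise. Then $J$ is a good rate function, and the following statements hold.*

1. *For every closed set $F$,*
$$\limsup_{k\to\infty}\frac1{b_k}\log\mathbb P(\Xi_k\in F)\le-\inf_FJ .$$
2. *For every open set $O$,*
$$\liminf_{k\to\infty}\frac1{b_k}\log\mathbb P(\Xi_k\in O)\ge-\inf\{I(x):\Phi(Xx)=\{w\},\ \Lambda(x,w)\in O\}.$$
3. *If $\Phi(Xx)$ is a singleton whenever $I(x)<\infty$, then $(\Xi_k)$ satisfies a large deviation principle with rate function $J$.*

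REMARK 1. For a feedforward network with $\tilde\rho>0$, the structural hypotheses hold by Theorem 5 below. The matrix $H$ is triangular, and $\Phi(z)$ is found by solving $n$ one-dimensional problems in turn. Statement 3 then gives Theorem 2 of [14], whose primitives are $d_k$ times ours. The models differ in minor conventions: [14] admits classes with rate zero and lets simultaneous arrivals depart together. Our limits also contain the factor $1/\rho_i^{\mathcal L}$ in the sojourn times and the upstream queues in the departures, which are not displayed in statements 7 and 5 there.

REMARK 2. Condition (C) is a backward version of the uniform convergence to equilibrium assumed in [5]. It involves no rate of convergence.

We prepare the proof with two deterministic results.

LEMMA 2. *Assume (C). For each $\eta>0$ there is $\ell\ge1$ with the following property. If $\mu>0$, and a path on $[t-\ell\mu,t]$ satisfies $|Q|\le\mu$ and $\operatorname{Osc}(\xi,[t-\ell\mu,t])\le\mu/\ell$, then $|Q(t)-\Delta CMQ(t)|\le\eta\mu$.*

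PROOF. Properties 1–3 are preserved under time shifts, under a common scaling of time and space, under adding a constant to $T_j$, and under adding one constant to both $A_j$ and $D_j$. If the lemma fails, there are therefore counterexamples with $\ell\to\infty$, $t=0$, $\mu=1$ and $T(0)=D(0)=0$. The functions $T$ are uniformly Lipschitz and the noise is asymptotically constant. Hence a subsequence converges locally uniformly on $]-\infty,0]$. Properties 1–3 pass to the limit, which is a fluid path with bounded $Q$ and $Q(0)\ne\Delta CMQ(0)$.

By (C), $Q$ is constant. By (3), $A$ and $D$ have slope $\lambda$ and $T$ has slope $M\lambda$. For a group $g$ which is not lowest, $U_g$ increases strictly, so $Q_j=0$ for $j\in g$. For $j\in\mathcal L_i$ and $s\le t$ we have
$$D_j(t)-A_j(s)=\lambda_j(t-s)-Q_j(t).\tag{5}$$
Property 3 now forces $Q_j/\lambda_j$ to be the same for all $j\in\mathcal L_i$. Thus $Q=\Delta CMQ$, a contradiction. $\square$

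PROPOSITION 3. *Under the structural assumptions of Theorem 1, consider deterministic primitives and behaviors for which $x_k$ converges to a continuous $x\in\mathcal D_0$. Then every subsequence of $(\Xi_k)$ has a further subsequence which converges to $\Lambda(x,w)$ for some $w\in\Phi(Xx)$.*

PROOF. First let $\mathbb T=\mathbb R$. We put $q_k:=d_kQ_k$ and
$$\kappa_k:=\max\Big\{1,\ \sup_t\,(|q_k(t)|-|t|)\Big\},\qquad\omega_k(t):=\kappa_k+|t|.$$
Each $\kappa_k$ is finite because $Q_k\in\mathcal D_0$. We write $o(\omega_k)$ for functions whose ratio to $\omega_k$ tends to zero uniformly.

*Step 1: the noise.* The function $d_k\xi_k(t)$ is a sum of components of $x_k+\theta_k\mathbf{id}$, evaluated at $t$, $D_{k,l}(t)$ and $T_{k,j}(t)$. Hence $d_k|\xi_k(t)|\le c(1+|t|+|D_k(t)|+|T_k(t)|)$. Inserting this into (3) and absorbing terms gives, for large $k$,
$$|D_k(t)-\lambda t|+|T_k(t)-M\lambda t|\le c\,\omega_k(t)/d_k .$$
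By (1) and the convergence of the inputs,
$$d_k\xi_k=\tilde\xi+o(\omega_k).\tag{6}$$

*Step 2: collapse.* Fix $\eta>0$ and take $\ell$ from Lemma 2. For $t\in\mathbb R$ put $\mu:=2\omega_k(t)/d_k$. If $d_k\ge2\ell$, then $\omega_k\le2\omega_k(t)$ on $[t-\ell\mu,t]$, so $|Q_k|\le\mu$ there. By (6) and (1), the oscillation of $\xi_k$ on this interval is at most $\mu/\ell$ for large $k$, uniformly in $t$. Lemma 2 gives $|q_k(t)-\Delta w_k(t)|\le2\eta\,\omega_k(t)$. Thus
$$q_k=\Delta w_k+o(\omega_k).\tag{7}$$

*Step 3: boundedness.* By (4) and property 2, we have $w_k\in\Phi(z_k)$ with regulator $y_k$, where
$$z_k:=d_kCM(N\xi_k^1-\xi_k^2)+CMN(\Delta w_k-q_k)+\tilde\rho\,\mathbf{id}=Xx+o(\omega_k).$$
Since $Xx\in\mathcal D_0$, for every $\eta>0$ there is $c_\eta$ with $|z_k(t)|\le c_\eta+\eta\kappa_k+\eta|t|$ for all large $k$. For small $\eta$, Lemma A.2 gives
$$|q_k(t)|\le c|w_k(t)|\le c'(c_\eta+\eta\kappa_k+\eta|t|),$$
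with $c'$ independent of $\eta$. Choosing $c'\eta\le1/2$, we get $\kappa_k\le\max\{1,c'c_\eta+\kappa_k/2\}$. So $(\kappa_k)$ is bounded.

*Step 4: convergence.* The errors $o(\omega_k)$ now tend to zero in norm, and $z_k\to Xx$. By Lemma A.3, $w_k$ converges along a subsequence to some $w\in\Phi(Xx)$. Equations (3), (4), (6) and (7) identify the limits of the first six components of $\Xi_k$.

For the sojourn times, apply (1) to the continuous limit $\tilde D_j$. Uniformly in $t$ and $0\le u\le c(1+|t|)$,
$$d_k\big(D_{k,j}(t+u/d_k)-D_{k,j}(t)\big)=\lambda_ju+o(1+|t|).$$
The infimum of the $u$ for which the left side reaches $q_{k,j}(t)$ is $d_kZ_{k,j}(t)$. Therefore $\|d_kZ_{k,j}-q_{k,j}/\lambda_j\|\to0$. The same argument for the increments of $s_{k,j}$ after $T_{k,j}(t)$ gives $\|d_kV_{k,j}-m_jq_{k,j}\|\to0$.

Now let $\mathbb T=\mathbb R_+$ and fix $\tau>0$. Extend each behavior to negative times by $A=D=\lambda\,\mathbf{id}$ and $T=M\lambda\,\mathbf{id}$. The result is a path whose queue length and noise vanish before time zero. Use the constant weight $\omega_k:=\max\{1,\sup_{[0,\tau]}|q_k|\}$. For $t\in[0,\tau]$ the arguments $T_k(t)$ and $D_k(t)$ stay in a fixed compact interval. We may regard the inputs as frozen outside it, so Steps 1 and 2 apply for $t\le\tau$. In Step 3, inequality (2) gives $\omega_k\le c+o(\omega_k)$, so $\omega_k$ is bounded. Step 4 then applies on compacts, since $\tau$ is arbitrary. $\square$

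PROOF OF THEOREM 1. By Lemma A.3, the set $\{(x,w):I(x)\le\ell,\ w\in\Phi(Xx)\}$ is compact. Its image under $\Lambda$ is $\{J\le\ell\}$, so $J$ is good.

Let $F$ be closed and $0\le\ell<\inf_FJ$. We claim that there is $\delta>0$ such that, for large $k$, $\Xi_k\in F$ forces $x_k$ to have distance at least $\delta$ from the compact set $\{I\le\ell\}$. Otherwise there are indices $k\to\infty$ and sample points with $\Xi_k\in F$ and $x_k\to x$, where $I(x)\le\ell$. Proposition 3 then produces a point of $F$ with $J\le\ell$, which is impossible. The upper bound for $(x_k)$ now gives statement 1.

Suppose that $I(x)<\infty$, $\Phi(Xx)=\{w\}$ and $\Lambda(x,w)\in O$. By the same reasoning, there is a ball around $x$ such that, for large $k$, $\Xi_k\in O$ whenever $x_k$ lies in this ball. The lower bound for $(x_k)$ gives statement 2. Statement 3 follows from the first two. $\square$

**4. Large deviations for Brownian rate functions.** We call $I$ *Brownian* if there is a matrix $\Sigma$ such that $\Gamma:=B\Sigma\Sigma^\top B^\top$ is nonsingular and
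$$I(x)=\inf\Big\{\frac12\int_{\mathbb T}u(t)^\top u(t)\,dt:\ \hat x(t)=\int_0^t\Sigma u(s)\,ds\ \text{ for all } t\Big\}.$$
Individual inputs may be deterministic or correlated. For $v\in\mathbb R^n_+$ and $\beta\in\mathbb R^n$ we define
$$L(v,\beta):=\min_{\gamma\ge0,\ v^\top\gamma=0}\ \tfrac12\,(H\beta+\tilde\rho-\gamma)^\top\Gamma^{-1}(H\beta+\tilde\rho-\gamma).$$

THEOREM 4. *In addition to the assumptions of Theorem 1, let $I$ be Brownian and let (U) hold.*

1. *The sequence $(\Xi_k)$ satisfies a large deviation principle with good rate function $J$.*
2. *The sequence $(w_k)$ satisfies a large deviation principle whose good rate function is $\int_{\mathbb T}L(w(t),\dot w(t))\,dt$ for nonnegative absolutely continuous $w\in\mathcal D_0$, and is infinite otherwise.*
3. *If $\mathbb T=\mathbb R$, the sequence $(w_k(0))$ satisfies a large deviation principle with good rate function*
$$J_*(v):=\inf\Big\{\int_0^\tau L(w,\dot w)\,dt:\ \tau>0,\ w\ge0\text{ absolutely continuous},\ w(0)=0,\ w(\tau)=v\Big\}.$$

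REMARK 3. The theorem does not require $\Phi(Xx)$ to be a singleton. The rate function counts every solution, and the proof shows that each solution can be selected at an arbitrarily small extra cost.

REMARK 4. The proof also applies to reflected Brownian motion itself. Let $R$ be invertible and completely-$\mathcal S$, and let (S) and (U) hold. By [12], there is a stationary reflected Brownian motion $W$ with reflection matrix $R$, drift $-R\tilde\rho$ and covariance $R\Gamma R^\top$. It lies in $\mathcal D_0$, because a stationary process with integrable oscillation on $[0,1]$ is $o(|t|)$ by the ergodic theorem. Hence $W(b\,\cdot)/b$ belongs to $\Phi(z)$ for a scaled Brownian motion $z$. Using Schilder's theorem in the norm $\|\cdot\|$ [9], and Lemma A.3 in place of Proposition 3, we find that $W(0)/b$ satisfies a large deviation principle with speed $b$ and rate function $J_*$. This is the principle conjectured in [2]. It was proved for M-matrices in [13] and for a class of Lipschitz reflection maps in [11].

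PROOF OF THEOREM 4. Let $I(x)<\infty$, $z:=Xx$ and $w\in\Phi(z)$, with regulator $y$. Then $\dot z\in L^2(\mathbb T)$. By (2), $w$ and $y$ are absolutely continuous with locally square integrable derivatives. We shall construct absolutely continuous functions $z_\nu$ with
$$z_\nu(0)=0,\qquad\dot z_\nu\to\dot z\ \text{ in }L^2(\mathbb T),\qquad\Phi(z_\nu)=\{w_\nu\},\qquad w_\nu\to w.\tag{8}$$
This suffices for statement 1. Indeed, let $u$ attain $I(x)$, and let $x_\nu$ correspond to
$$u_\nu:=u+\Sigma^\top B^\top\Gamma^{-1}(\dot z_\nu-\dot z).$$
Then $Xx_\nu=z_\nu$, $x_\nu\to x$ and $\limsup I(x_\nu)\le I(x)$. So the two bounds of Theorem 1 agree.

*Step 1: cutting.* Let $\mathbb T=\mathbb R$. Lemma A.2 and the Cauchy–Schwarz inequality give
$$\delta|w(t)|\le\sup_{s\le t}\big(\|\dot z\|_{L^2[s,t]}\sqrt{t-s}-\delta(t-s)\big).$$
Only $t-s\le\|\dot z\|^2_{L^2}/\delta^2$ matters here, so $w(t)\to0$ as $t\to\pm\infty$.

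For large $\tau$ put $\eta:=|w(-\tau)|+|w(\tau)|+1/\tau$. Keep $(w,y)$ on $[-\tau,\tau]$. On the two adjacent intervals of length $\eta$, join $w$ linearly to zero and keep $y$ constant. Beyond them put $w=0$ and $\dot y=\tilde\rho$. The modified pair solves the Skorokhod problem for the modified function $z=Hw-y+\tilde\rho\,\mathbf{id}$. Its derivative is unchanged on $[-\tau,\tau]$, is bounded on the two joining intervals uniformly in $\tau$, and vanishes elsewhere. As $\tau\to\infty$, the modified $\dot z$ converges in $L^2$ and the modified $w$ converges uniformly. We may therefore assume that $w=0$ and $\dot z=0$ outside a compact interval $\mathcal K\ni0$.

*Step 2: interpolation.* Let $w^\varepsilon_i:=(w_i-\varepsilon)^+$. Since $\dot w_i=0$ almost everywhere on $\{w_i=0\}$, we have $\dot w^\varepsilon\to\dot w$ in $L^2(\mathcal K)$ as $\varepsilon\to0$. Take a partition of $\mathcal K$ on whose cells $w$ oscillates by less than $\varepsilon$, and interpolate $w^\varepsilon$ and $y$ linearly.

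If $y_i$ increases on a cell, then $w_i$ has a zero there. So $w_i^\varepsilon$ and its interpolation vanish on that cell. The interpolated pair therefore solves the Skorokhod problem for its own input, which is piecewise linear. We add a constant to $y$ to retain $z(0)=0$. Derivatives of linear interpolations converge in $L^2$ as the mesh tends to zero. Letting first the mesh and then $\varepsilon$ tend to zero gives (8), apart from uniqueness.

If $\mathbb T=\mathbb R_+$, we apply Step 2 on $[0,\tau]$. We keep $z_\nu$ constant after $\tau$, continue $w_\nu$ by any solution, and let $\tau\to\infty$.

*Step 3: uniqueness.* If $\mathbb T=\mathbb R$, then $z_\nu$ is constant on a left half-line. Every element of $\Phi(z_\nu)$ vanishes on this half-line, by (S) and its sublinear growth. If $\mathbb T=\mathbb R_+$, every element vanishes at zero. Suppose that two elements agree up to time $t$, and let $\mathcal J$ be the set of their vanishing components at $t$. On a short interval after $t$ the input is linear, and $y_i$ is constant for $i\notin\mathcal J$. By (U), the increments of $y_{\mathcal J}$ agree as well. Hence there is no last time of agreement, and (8) is proved.

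Statement 2 follows by contraction. The infimum of $I(x)$ subject to $Xx=z$ is $\frac12\int\dot z^\top\Gamma^{-1}\dot z\,dt$, and we minimize pointwise over $\dot y$ in $\dot z=H\dot w+\tilde\rho-\dot y$.

For statement 3, contraction gives the infimum of $\int_{\mathbb R}L(w,\dot w)\,dt$ subject to $w(0)=v$. Cutting at the left end as in Step 1 shows that this is at least $J_*(v)$. Conversely, a path in the definition of $J_*(v)$ extends at no cost: by zero to the left, and by a solution for the input $-\tilde\rho\,\mathbf{id}$ to the right. The extension lies in $\mathcal D_0$ by (S). $\square$

**5. Example: Kelly type networks with renewal input.** Draw an arc from node $i$ to node $h$ if $P_{jl}>0$ for some $j\in\mathcal M_i$ and $l\in\mathcal M_h$. We call the network *of Kelly type on cycles* if each node on a directed cycle or loop has only one group, and all its classes have the same rate $\sigma_j$. This includes all feedforward networks and all fifo networks of Kelly type. The condition concerns only the limiting rates.

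THEOREM 5. *If the network is of Kelly type on cycles, then $H$ has a completely-$\mathcal S$ inverse, conditions (C) and (U) hold, and (S) holds for every $\tilde\rho>0$.*

PROOF. Condition (C) is Lemma B.1. By Lemma A.4, it remains to find a positive diagonal matrix $\Theta$ such that $v^\top\Theta Hv>0$ for $v\ne0$.

Order the strongly connected components of the graph so that arcs lead forward. Then $H$ is block lower triangular. A node on no cycle gives the diagonal block $1$.

For any other component, restrict all matrices to its nodes and classes. This is consistent with the definition of $N$, because a route cannot leave a component and return. Put $\alpha':=\lambda-P^\top\lambda\ge0$ and $p_j:=\sum_lP_{jl}\le1$. Let $\Theta$ carry the service rates of the nodes. Then $\Theta H=CN\operatorname{diag}(\lambda)C^\top$. For $v\neq0$ put $e:=N^\top C^\top v\ne0$. We obtain
$$v^\top\Theta Hv=e^\top\operatorname{diag}(\lambda)(\mathrm{Id}-P)e=\frac12\sum_{j,l}\lambda_jP_{jl}(e_j-e_l)^2+\frac12\sum_j\big(\alpha'_j+\lambda_j(1-p_j)\big)e_j^2 .$$
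This is positive, since a class with $p_j<1$ can be reached from every class.

Finally, multiply the block of $\Theta$ for the $\nu$th component by $\varepsilon^\nu$, and substitute $\varepsilon^{-\nu/2}v_\nu$ for the corresponding part $v_\nu$ of $v$. The diagonal blocks of the quadratic form do not depend on $\varepsilon$, and the others are $O(\sqrt\varepsilon)$. So a small $\varepsilon$ gives the required matrix. $\square$

Now consider finitely many deterministic routes, which may visit nodes in any order and any number of times. In the $k$th network, route $p$ has renewal arrivals with rate $\alpha_{k,p}$, and class $j$ has independent service times with a common distribution of mean $1/\sigma_{k,j}$. All these sequences are strictly positive and mutually independent. We make the assumptions of Section 5 of [14]:

1. We have $b_k/k\to0$ and $b_k/\log k\to\infty$.
2. With $d_k:=\sqrt{k/b_k}$, the sequences $d_k(\alpha_k-\alpha)$ and $d_k(\sigma_k-\sigma)$ converge.
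3. The variances of the interarrival and service times converge to $u_p^2$ and $v_j^2$.
4. There are $c,\delta>0$ such that each centered interarrival or service time $\zeta$ satisfies $\log\mathbb Ee^{y\zeta}\le cy^2$ for $|y|\le\delta$.

The primitives are the counting processes, with time accelerated by $k$ and counts divided by $k$. Thus $d_kQ_k(t)$ is the queue length at time $kt$ divided by $\sqrt{kb_k}$.

By Appendix A and Corollary 3 of [14], the centered, linearly interpolated renewal processes satisfy a large deviation principle in $\|\cdot\|$. The rate function is that of independent Brownian motions with variances $\alpha_p^3u_p^2$ and $\sigma_j^3v_j^2$. Passing to counting processes changes them by at most $d_k/k$. Making the arrivals stationary inserts a length-biased interval around zero. Its length has uniformly bounded exponential moments, so the resulting time shift is superexponentially small on the scale $1/d_k$. By (1), neither change affects the principle. If $m_{p,i}$ is the total mean service time of route $p$ at node $i$, we get
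$$\Gamma_{ih}=\sum_p\alpha_p^3u_p^2\,m_{p,i}m_{p,h}+1_{\{i=h\}}\sum_{j\in\mathcal M_i}\lambda_jv_j^2 .$$
This matrix is nonsingular if, for instance, every node has a class with $v_j>0$.

A stationary version of the $k$th network is a behavior on $\mathbb R$. To see this, number the customers of each route by $\mathbb Z$ in their order of arrival. They keep this order in every class, which gives the equations of Section 3. The ergodic theorem gives $Q_k\in\mathcal D_0$ as in Remark 4. For subcritical fifo networks of Kelly type, a stationary version exists when the interarrival times are unbounded and spread out [4]. Theorems 4 and 5 now yield the following.

COROLLARY 6. *Let the network be of Kelly type on cycles, with the above renewal input and nonsingular $\Gamma$. Then statements 1 and 2 of Theorem 4 hold for the initially empty networks. If $\tilde\rho>0$, all three statements hold for any stationary versions of the networks.*

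**6. Counterexample: a priority network with three nodes.** There are three routes, each with Poisson arrivals of rate $1/28$. Route $i$ visits node $i$ with low priority and then node $i+1$ with high priority, with indices taken modulo 3. The limiting mean service times on the three routes are
$$(9,27),\qquad(1,9),\qquad(19,19).$$
Every node has load one. Service times are exponential, and in the $k$th network node $i$ works at speed $1+\tilde\rho_i/d_k$. We use the scaling of Section 5 on $\mathbb T=\mathbb R_+$. For every sequence $b_k\to\infty$ with $b_k/k\to0$, the inputs satisfy the classical moderate deviation principle for Poisson processes, whose rate function is Brownian. We have
$$H=\begin{pmatrix}1&0&1\\3&1&0\\0&9&1\end{pmatrix},\qquad R=\frac1{28}\begin{pmatrix}1&9&-1\\-3&1&3\\27&-9&1\end{pmatrix}.$$
All principal minors of $R$ are positive, so $R$ is completely-$\mathcal S$.

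THEOREM 7. *This network satisfies (C), and it satisfies (S) for $\tilde\rho=(1,3,27)^\top$. For every $\tilde\rho$ there is a sequence $b_k\to\infty$ with $b_k/k\to0$ for which $(w_k,y_k)$ violates the large deviation lower bound with the rate function induced by $J$.*

REMARK 5. Three nodes are necessary. For $n=2$, the matrix $H$ is nonnegative with positive diagonal, and a completely-$\mathcal S$ inverse forces $\det H>0$. Then $H$ is triangular or can be made symmetric by scaling its rows. In both cases Lemma A.4 gives (U).

REMARK 6. The proof uses a slowly growing sequence $(b_k)$. It does not decide what happens for faster growth.

PROOF OF THEOREM 7. *Step 1: condition (C).* Consider a fluid path on $]-\infty,0]$ with bounded $Q$. At node $i$, let $v_i$ be the high-priority queue length times its mean service time. Let $u_i$ and $\tau_i$ be the derivatives of the time given to the high- and low-priority class. Put $(\pi_i):=(9,1,19)/28$ and $(e_i):=(3,9,1)$. Then $\pi_i$ is the low-priority load of node $i$, and $e_i\pi_i=1-\pi_{i+1}$. Almost everywhere,
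$$\dot v_{i+1}=e_i\tau_i-u_{i+1},\qquad\min\{\pi_i,1-u_i\}\le\tau_i\le1-u_i .$$
Moreover, $u_{i+1}=1$ if $v_{i+1}>0$, and $u_{i+1}=e_i\tau_i$ otherwise. Consequently
$$u_i=0\ \Rightarrow\ \tau_i\ge\pi_i\ \Rightarrow\ u_{i+1}\ge1-\pi_{i+1}\ \Rightarrow\ \tau_{i+1}\le\pi_{i+1}\ \Rightarrow\ e_{i+1}\tau_{i+1}\le1-\pi_{i+2}.\tag{9}$$

Since $e_3=1$, the function $v_1$ cannot increase. If $v_1(t)>0$, the low-priority class at node 1 receives no service on $]-\infty,t]$, which contradicts boundedness. So $v_1\equiv0$.

Where $v_3>0$, we have $\tau_3=0$ and hence $u_1=0$. Then (9) gives $\dot v_3\le-\pi_3$, and boundedness forces $v_3\equiv0$. Where $v_2>0$, we now have $\tau_2=0$ and $u_3=0$. Then (9) gives $\dot v_2\le-\pi_2$, so $v_2\equiv0$.

Thus $Q=\Delta CMQ$. By (4), $CMQ$ solves the Skorokhod problem for a constant input. By (2), it is constant.

*Step 2: condition (S).* Let $\tilde\rho=(1,3,27)^\top$. A solution for the input $-\tilde\rho\,\mathbf{id}$ is Lipschitz. At almost every time, if $\mathcal J$ is the set of its positive components, then $\dot w_i=0$ for $i\notin\mathcal J$ and $H_{\mathcal J}\dot w_{\mathcal J}=-\tilde\rho_{\mathcal J}$. For $\mathcal J=\{1,2,3\}$, $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, this gives
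$$\dot w_{\mathcal J}=-(1,81,27)/28,\qquad(-1,0),\qquad(26,-27),\qquad(-3,0),$$
respectively. For $\mathcal J=\{i\}$ it gives $\dot w_i=-\tilde\rho_i$. So $|w|$ decreases at rate at least one while $w\ne0$.

*Step 3: the diffusion limit.* Let $\tilde\rho$ be arbitrary. Fix $b\in\mathbb N$ and take $d_k=\sqrt{k/b}$. Then $x_k$ converges weakly to a Brownian motion. Put $\chi_k:=d_kCM(N\xi^1_k-\xi^2_k)$. By Skorokhod's representation theorem and the proof of Proposition 3, the sequence $(w_k,y_k,\chi_k)$ is tight. Every limit $(w,y,\chi)$ is continuous and solves the Skorokhod problem, and $\chi+\tilde\rho\,\mathbf{id}$ is a Brownian motion with covariance $\Gamma/b$.

The processes $\chi_{k,i}+\tilde\rho_i(\mathbf{id}-Y_{k,i})$ are martingales of the underlying Markov chain. Their second moments are bounded on compacts, and $Y_k\to0$. Hence $\chi+\tilde\rho\,\mathbf{id}$ is a martingale in the filtration generated by $(w,y,\chi)$. So $w$ is a semimartingale reflected Brownian motion, and the law of $(w,y)$ is unique [20]. In particular, the diffusion approximation is valid. By the boundary property of Reiman and Williams [18], almost surely no $y_i$ charges the set of times at which two components of $w$ vanish.

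*Step 4: the cost of staying near the origin.* Let $\gamma:=(1,1,3)^\top$, $v:=\gamma-\tilde\rho$ and $J_0:=\frac12v^\top\Gamma^{-1}v$. By Girsanov's theorem there is an equivalent measure $\mathbb P'$ under which $\chi+\gamma\,\mathbf{id}$ is a driftless Brownian motion on $[0,1]$, and
$$d\mathbb P/d\mathbb P'=\exp\big(b\,v^\top\Gamma^{-1}(\chi(1)+\gamma)-bJ_0\big).\tag{10}$$
Define the linear functions $\phi_i(w):=\sum_hw_h/\gamma_h-6w_i/\gamma_i$. Direct calculation gives $R\gamma=\gamma/4$ and, with $R^i$ the $i$th column of $R$,
$$\phi_i(-R\gamma)=\frac34,\qquad\phi_i(R^i)=\frac1{28\gamma_i}>0 .$$
The function $f_\nu:=\nu^{-1}\log\sum_ie^{\nu\phi_i}$ is smooth and convex, and its gradient is a convex combination of the $\phi_i$. Itô's formula under $\mathbb P'$ gives
$$f_\nu(w(1))\ge f_\nu(0)+S_\nu(1)+\frac34+\sum_i\int_0^1\nabla f_\nu(w)^\top R^i\,dy_i .$$
Here $S_\nu$ is a continuous martingale whose quadratic variation at time 1 is at most $c/b$, uniformly in $\nu$.

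If $w_i$ is the only vanishing component of $w$, then $\nabla f_\nu(w)\to\phi_i$ as $\nu\to\infty$. By the boundary property and dominated convergence, the last sum has a nonnegative limit. Also $f_\nu(0)\to0$ and $f_\nu(w)\to\max_i\phi_i(w)\le|w|$. So on the event $|w(1)|\le1/4$ we have $S_\nu(1)\le-1/4$ for all large $\nu$. Fatou's lemma and the exponential martingale inequality give
$$\mathbb P'(|w(1)|\le1/4)\le e^{-c_0b},$$
with $c_0>0$ independent of $b$.

Let $F:=\{(w,y):|w(1)|+|y(1)-\gamma|\le\varepsilon\}$. On $F$ we have $|\chi(1)+\gamma|\le c\varepsilon$. By (10), we can fix $\varepsilon\le1/4$ such that $\mathbb P((w,y)\in F)\le e^{-b(J_0+c_0/2)}$ for all $b$.

*Step 5: conclusion.* The set $F$ is closed. So for each $b$ there is $k(b)$ such that $\mathbb P((w_k,y_k)\in F)\le e^{-b(J_0+c_0/4)}$ for $k\ge k(b)$. Choose integers $b_k\to\infty$ with $b_k/k\to0$ and $k\ge k(b_k)$ for large $k$. For this sequence,
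$$\limsup_{k\to\infty}\frac1{b_k}\log\mathbb P((w_k,y_k)\in F)\le-J_0-\frac{c_0}4 .$$
On the other hand, let $\dot z=-v$ on $[0,1]$ and $\dot z=0$ afterwards. This function has cost $J_0$, and it has a solution with $w=0$ and $y=\gamma\,\mathbf{id}$ on $[0,1]$. That solution lies in the interior of $F$. A lower bound with rate function $J$ would therefore give a lower limit of at least $-J_0$. $\square$

## APPENDIX A: THE SKOROKHOD PROBLEM

In the first three lemmas $R$ is completely-$\mathcal S$.

LEMMA A.1. *Let $\chi_\nu$ converge uniformly on $[s,t]$ to a continuous $\chi$. Let $w_\nu$ be solutions for $\chi_\nu$ with $w_\nu(s)$ bounded. Then a subsequence converges uniformly to a solution for $\chi$.*

PROOF. By (2), the $w_\nu$ are bounded and asymptotically equicontinuous. Along a subsequence, $(w_\nu,y_\nu)$ therefore converges uniformly to a continuous pair $(w,y)$. If $w_i(u)>0$, then $w_{\nu,i}>0$ on a fixed neighborhood of $u$ for large $\nu$. So $y_i$ is constant there. $\square$

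LEMMA A.2. *Let $\mathbb T=\mathbb R$ and assume (S). There is $\delta>0$ such that, for all càdlàg $z$, all $w\in\Phi(z)$ and all $t$,*
$$\delta|w(t)|\le\sup_{s\le t}\big(|z(t)-z(s)|-\delta(t-s)\big).$$
*In particular, if $|z(t)|\le\kappa+\eta|t|$ for all $t$, with $\eta\le\delta$, then $|w(t)|\le2(\kappa+\eta|t|)/\delta$.*

PROOF. Suppose that the inequality fails for $\delta=1/\nu$, for every $\nu\in\mathbb N$. After a shift we have $w_\nu\in\Phi(z_\nu)$ with $z_\nu(0)=0$ and
$$|z_\nu(s)|<(|w_\nu(0)|+|s|)/\nu\qquad\text{for }s\le0.$$
The number $\kappa_\nu:=\sup_{s\le0}(|w_\nu(s)|-|s|/(2K))$ is finite, and $\kappa_\nu\ge|w_\nu(0)|>0$. Choose $s_\nu\le0$ with
$$\mu_\nu:=|w_\nu(s_\nu)|\ge\kappa_\nu/2+|s_\nu|/(2K).$$
For $u\le0$ put $\bar w_\nu(u):=w_\nu(s_\nu+\mu_\nu u)/\mu_\nu$, and define $\bar z_\nu$ in the same way. Then $\bar w_\nu$ is a solution for $\bar z_\nu-\tilde\rho\,\mathbf{id}$, and
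$$|\bar w_\nu(0)|=1,\qquad|\bar w_\nu(u)|\le2+|u|/(2K),\qquad|\bar z_\nu(u)|\le(2+2K+|u|)/\nu .$$
Lemma A.1 yields a solution for $-\tilde\rho\,\mathbf{id}$ on $[-4K,0]$ with $|\bar w(-4K)|\le4$ and $|\bar w(0)|=1$. This contradicts (S). The last assertion follows from $|s|\le|t|+(t-s)$. $\square$

LEMMA A.3. *Assume (S) if $\mathbb T=\mathbb R$. Let $z_\nu$ converge to a continuous $z\in\mathcal D_0$, and let $w_\nu\in\Phi(z_\nu)$. Then a subsequence of $(w_\nu)$ converges to an element of $\Phi(z)$.*

PROOF. On $\mathbb R_+$ this is Lemma A.1 and a diagonal argument. On $\mathbb R$, for each $\eta\in\,]0,\delta]$ there is $\kappa$ with $|z_\nu(t)|\le\kappa+\eta|t|$ for all large $\nu$. Lemma A.2 gives $|w_\nu(t)|\le2(\kappa+\eta|t|)/\delta$. By Lemma A.1, a subsequence converges locally uniformly to a solution. Since $\eta$ is arbitrary, the limit lies in $\mathcal D_0$ and the convergence holds in norm. $\square$

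LEMMA A.4. *Suppose that $v^\top\Theta Hv>0$ for all $v\neq0$ and some positive diagonal matrix $\Theta$. Then $H$ has a completely-$\mathcal S$ inverse, (U) holds, and (S) holds for every $\tilde\rho>0$.*

PROOF. The matrix $H$ is invertible, and substituting $Rv$ for $v$ shows that $\Theta R$ is positive definite too. So all principal minors of $R$ are positive. This implies that $R$ is completely-$\mathcal S$. It also implies that for all $\mathcal J$ and $v$ there are $\beta,\gamma\ge0$ with $\beta=v+R_{\mathcal J}\gamma$ and $\beta^\top\gamma=0$ ([6], Chapter 3).

Let $w=w(0)+v\,\mathbf{id}+R_{\mathcal J}y$ be a solution. It is Lipschitz by (2), and $\dot w_i\dot y_i=0$ almost everywhere. Since $\dot w-\beta=R_{\mathcal J}(\dot y-\gamma)$, we get
$$c\,|\dot y-\gamma|^2\le(\dot y-\gamma)^\top\Theta_{\mathcal J}(\dot w-\beta)=-\gamma^\top\Theta_{\mathcal J}\dot w-\beta^\top\Theta_{\mathcal J}\dot y .$$
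If $w(0)=0$, the integral of the right side over $[0,t]$ is nonpositive. So $\dot y=\gamma$, which proves (U).

For (S), take all indices, $\beta=0$ and $\gamma=\tilde\rho$. While $w\ne0$, some $\dot y_i$ vanishes. Hence $\tilde\rho^\top\Theta w$ decreases at rate at least $c\min_i\tilde\rho_i^2$. $\square$

## APPENDIX B: FLUID PATHS OF KELLY TYPE NETWORKS

The function $E$ below is the entropy of [4]. We give a direct argument in the form needed here.

LEMMA B.1. *A network of Kelly type on cycles satisfies (C).*

PROOF. Consider a fluid path on $]-\infty,0]$ with bounded $Q$. It is Lipschitz. We treat the strongly connected components in their order. If $Q$ is constant on all earlier components, their departures have slope $\lambda$. The present component then receives input from outside at constant rates.

First consider a node on no cycle. Its arrivals have slope $\lambda$. The sum of $m_jQ_j$ over the classes outside $\mathcal L_i$ has derivative $-\rho_i^{\mathcal L}$ where it is positive. By boundedness it vanishes. The sum over $\mathcal L_i$ has derivative zero where it is positive, so it is constant. By (5) and property 3, $Q_j(t)/\lambda_j$ is the same for all $j\in\mathcal L_i$. Hence $Q$ is constant at this node.

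Now consider a component with cycles, and restrict all indices to it. Let $A^i,D^i,Q^i$ be the sums over $\mathcal M_i$. By criticality, the service rate of node $i$ is $\sigma^i=\sum_{j\in\mathcal M_i}\lambda_j$. Almost everywhere, $\dot D^i=\sigma^i$ on $\{Q^i>0\}$, and $\dot A_j=\dot D_j$ for $j\in\mathcal M_i$ on $\{Q^i=0\}$.

By (3), $A^i(t)\to-\infty$ as $t\to-\infty$. Property 3 therefore provides nondecreasing functions $f_j$ on $]-\infty,A^i(0)]$ with
$$\sum_{j\in\mathcal M_i}f_j=\mathbf{id},\qquad A_j=f_j\circ A^i,\qquad D_j=f_j\circ D^i.$$
Put
$$\varphi_j:=f_j'\log\frac{\sigma^if_j'}{\lambda_j},\qquad E_j(t):=\int_{D^i(t)}^{A^i(t)}\varphi_j(u)\,du,\qquad E:=\sum_jE_j .$$
The $E_j$ are bounded and Lipschitz. The sum $\sum_{j\in\mathcal M_i}\varphi_j$ is a relative entropy. It is nonnegative and vanishes only where $f_j'=\lambda_j/\sigma^i$ for all $j\in\mathcal M_i$.

Let $h(u):=u\log u-u+1\ge0$ and $g_j:=\lambda_jh(\dot D_j/\lambda_j)$. The chain rule gives
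$$\varphi_j(A^i)\dot A^i=\lambda_jh(\dot A_j/\lambda_j)+\dot A_j-\lambda_j-\dot A_j\log(\dot A^i/\sigma^i),\tag{11}$$
and the same identity holds for $D$. The ratio $\dot A_j/\lambda_j$ is a convex combination of $1$ and the ratios $\dot D_l/\lambda_l$, the latter with weights $P_{lj}\lambda_l/\lambda_j$. Jensen's inequality gives $\lambda_jh(\dot A_j/\lambda_j)\le(P^\top g)_j$. Therefore
$$\dot E_j-\dot Q_j\le(P^\top g)_j-g_j-1_{\{Q^i>0\}}\dot A_j\log(\dot A^i/\sigma^i).\tag{12}$$
Sum over $j$, using that $P$ is substochastic and that $\dot Q^i=1_{\{Q^i>0\}}(\dot A^i-\sigma^i)$. This gives
$$\dot E\le-\psi,\qquad\psi:=\sum_i1_{\{Q^i>0\}}\sigma^ih(\dot A^i/\sigma^i)\ge0.$$
So $E$ is nonincreasing, and $\psi$ is integrable on $]-\infty,0]$.

On bounded sets $|u\log u|\le c\sqrt{h(u)}$. Hence the last term of (12) is at most $c\sqrt\psi$ in absolute value. Integrate (12) over $[-\ell,0]$, use the Cauchy–Schwarz inequality, and multiply by the nonnegative matrix $N$. We obtain
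$$\int_{-\ell}^0g_j\,dt\le c(1+\sqrt\ell).$$

Let $\tau$ be an upper bound for all $Q^i/\sigma^i$. Then $D^i(t+\tau)\ge A^i(t)$ for $t\le-\tau$. Summing the version of (11) for $D$ over $j\in\mathcal M_i$ gives
$$\sum_{j\in\mathcal M_i}\varphi_j(D^i)\dot D^i=\sum_{j\in\mathcal M_i}g_j-\sigma^ih(\dot D^i/\sigma^i)\le\sum_{j\in\mathcal M_i}g_j .$$
Thus $E(t)\le\int_t^{t+\tau}\sum_jg_j$, and $\int_{-\ell}^{-\tau}E\,dt=O(\sqrt\ell)$. As $E$ is nonnegative and nonincreasing, $E\equiv0$.

It follows that $\psi=0$ almost everywhere, so each $Q^i$ is constant. It also follows that $f_j'=\lambda_j/\sigma^i$ almost everywhere on $[D^i(t),A^i(t)]$. Hence $Q_j=\lambda_jQ^i/\sigma^i$ is constant. $\square$

## REFERENCES

[1] Atar, R. and Cohen, A. (2017). Asymptotically optimal control for a multiclass queueing model in the moderate deviation heavy traffic regime. *Ann. Appl. Probab.* **27** 2862–2906.

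[2] Avram, F., Dai, J. G. and Hasenbein, J. J. (2001). Explicit solutions for variational problems in the quadrant. *Queueing Systems* **37** 259–289.

[3] Bernard, A. and El Kharroubi, A. (1991). Régulations déterministes et stochastiques dans le premier "orthant" de $\mathbb R^n$. *Stochastics Stochastics Rep.* **34** 149–167.

[4] Bramson, M. (1996). Convergence to equilibria for fluid models of FIFO queueing networks. *Queueing Systems* **22** 5–45.

[5] Bramson, M. (1998). State space collapse with application to heavy traffic limits for multiclass queueing networks. *Queueing Systems* **30** 89–148.

[6] Cottle, R. W., Pang, J.-S. and Stone, R. E. (1992). *The Linear Complementarity Problem*. Academic Press, Boston.

[7] Dai, J. G. and Harrison, J. M. (1993). The QNET method for two-moment analysis of closed manufacturing systems. *Ann. Appl. Probab.* **3** 968–1012.

[8] Dai, J. G. and Wang, Y. (1993). Nonexistence of Brownian models for certain multiclass queueing networks. *Queueing Systems* **13** 41–46.

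[9] Deuschel, J.-D. and Stroock, D. W. (1989). *Large Deviations*. Academic Press, Boston.

[10] Dupuis, P. and Ellis, R. S. (1995). The large deviation principle for a general class of queueing systems I. *Trans. Amer. Math. Soc.* **347** 2689–2751.

[11] Dupuis, P. and Ramanan, K. (2002). A time-reversed representation for the tail probabilities of stationary reflected Brownian motion. *Stochastic Process. Appl.* **98** 253–287.

[12] Dupuis, P. and Williams, R. J. (1994). Lyapunov functions for semimartingale reflecting Brownian motions. *Ann. Probab.* **22** 680–702.

[13] Majewski, K. (1998). Large deviations of the steady-state distribution of reflected processes with applications to queueing systems. *Queueing Systems* **29** 351–381.

[14] Majewski, K. (2006). Sample path large deviations for multiclass feedforward queueing networks in critical loading. *Ann. Appl. Probab.* **16** 1893–1924.

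[15] Puhalskii, A. A. (1999). Moderate deviations for queues in critical loading. *Queueing Systems* **31** 359–392.

[16] Puhalskii, A. A. (2007). The action functional for the Jackson network. *Markov Process. Related Fields* **13** 99–136.

[17] Puhalskii, A. A. (2025). On tightness and exponential tightness in generalised Jackson networks. Preprint, arXiv:2511.00873.

[18] Reiman, M. I. and Williams, R. J. (1988). A boundary property of semimartingale reflecting Brownian motions. *Probab. Theory Related Fields* **77** 87–97. Correction **80** (1989) 633.

[19] Rybko, A. N. and Stolyar, A. L. (1992). Ergodicity of stochastic processes describing the operation of open queueing networks. *Problems Inform. Transmission* **28** 199–220.

[20] Taylor, L. M. and Williams, R. J. (1993). Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. *Probab. Theory Related Fields* **96** 283–317.

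[21] Williams, R. J. (1998). An invariance principle for semimartingale reflecting Brownian motions in an orthant. *Queueing Systems* **30** 5–25.

[22] Williams, R. J. (1998). Diffusion approximations for open multiclass queueing networks: Sufficient conditions involving state space collapse. *Queueing Systems* **30** 27–88.

[23] Ye, H.-Q. and Yao, D. D. (2018). Justifying diffusion approximations for multiclass queueing networks under a moment condition. *Ann. Appl. Probab.* **28** 3652–3697.
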